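\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{mainthm}}

\newcommand{\zq}{\mathbb{Z}_q}

\title{De Bruijn Covering Codes from\\ Ordinary Covering Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The consecutive $n$-words of a de Bruijn covering code come within $R$ symbol changes of every $q$-ary word of length $n$. We observe that interlacing a de Bruijn cycle with each word of an arbitrary covering code, repeated periodically, produces such a string. This gives a very short proof of the Chung--Cooper bound on its length, for every alphabet and without the logarithmic factor. The only tools are an Euler circuit and a checksum. We close with a variant that improves the dependence on $R$, and with two questions.
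\end{abstract}

\section{Introduction} \label{section:introduction}

A set $\mathcal{C}$ of $q$-ary words of length $n$ is a \textit{covering code of radius $R$} if any word of length $n$ can be turned into a member of $\mathcal{C}$ by changing at most $R$ symbols. Let $K_q(n,R)$ be the least size of such a set. The \textit{windows} of a cyclic string are its runs of $n$ consecutive symbols, and the string is an $(n,R,q)$-\textit{de Bruijn covering code} if its windows form a covering code of radius $R$. Chung and Cooper \cite{CC04} introduced these strings and raised the following problem.\\

\noindent Question: For fixed $R$ and $q$, how large is the minimum length $M(n,R,q)$ of an $(n,R,q)$-de Bruijn covering code as $n \rightarrow \infty$?\\

For instance, $01$ is a $(3,1,2)$-de Bruijn covering code: its windows $010$ and $101$ are complementary, so each binary $3$-word agrees with one of them in at least two places.

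A Hamming ball of radius $R$ contains $V_q(n,R) = \sum_{j=0}^R \binom{n}{j}(q-1)^j$ words, so
$$
M(n,R,q) \geq K_q(n,R) \geq q^n/V_q(n,R) = \Omega(q^n/n^R).
$$
Ordinary covering codes of this order are easy to build, but writing their words end to end loses a factor of $n$. The problem is to recover that factor. The main theorem of \cite{CC04} recovers all but a logarithm: for fixed $R$ and a fixed prime power $q$,
\begin{equation} \label{ccbound}
M(n,R,q) \leq (R+1+o(1)) \frac{q^n \log n}{\binom{n}{R}(q-1)^R}.
\end{equation}
Its proof uses finite fields, random invertible matrices and Suen's inequality. Vu \cite{Vu05} gave a simpler probabilistic proof of the bound $O(q^n \log n/n^R)$, valid for all $q$. Chee, Etzion, Ta and Vu \cite{CETV25} and Etzion \cite{Etz26} reached the order $q^n/n^R$ for special parameters, using cyclic codes and their relatives. Ta and Vu \cite{TV26} reached it for all fixed $q$ and $R$. They design a linear feedback shift register whose windows have covering radius one, bound the number of its cycles, interlace $R$ such families of cycles over all orbits of relative phases, and join the resulting cycles.

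These constructions of optimal order all begin with a covering code that is compatible with the shift. We show that no such code is needed, and that any covering code will do. Half of the symbols of the word to be covered are looked up in a de Bruijn cycle, which selects a position. The other half are covered by an ordinary code. That code appears rotated by an amount depending on the position, but a rotated covering code is still a covering code. This one observation (Proposition \ref{interlace}) yields the following.

\begin{theorem} \label{mainthm}
For all integers $q \geq 2$, $R \geq 1$ and $n \geq 2R$,
$$
M(n,R,q) \leq 3(3qR)^R \, \frac{q^n}{n^R}.
$$
In particular, (\ref{ccbound}) holds for every fixed $R \geq 0$ and $q \geq 2$.
\end{theorem}

The order of magnitude in Theorem \ref{mainthm} is due to Ta and Vu \cite{TV26}; our contribution is the proof. Interlacing also has a history here. It is mentioned, and judged inefficient, in \cite{CC04}. The closest precedent we know for Proposition \ref{interlace} is \cite[Section V]{CETV25}, where two de Bruijn covering codes of coprime lengths are interlaced, one of them in some examples being a de Bruijn cycle. In that construction, as in its extension in \cite{TV26}, each ingredient must already cover by means of its windows. Ours takes an ordinary covering code as input.

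Section \ref{section:preliminaries} proves the two classical facts we use, and Section \ref{section:mainresult} combines them to prove the theorem. Section \ref{section:remarks}, which is not needed for the proof, discusses the constant and some open questions.

\section{Preliminaries} \label{section:preliminaries}

Throughout, $q \geq 2$ is any integer and the alphabet is $\zq = \mathbb{Z}/q\mathbb{Z}$. The first fact is the existence of de Bruijn cycles \cite{dB46,Good46}.

\begin{lemma} \label{debruijn}
For every $a \geq 1$ there is a sequence $b_0,b_1,b_2,\ldots$ of period $q^a$ such that each word in $\zq^a$ equals $(b_i,\ldots,b_{i+a-1})$ for some $0 \leq i < q^a$.
\end{lemma}
\begin{proof}
Regard each $a$-word as an edge from its first $a-1$ symbols to its last $a-1$ symbols. This directed graph is strongly connected and all its in- and out-degrees equal $q$, so it has an Euler circuit. Go around the circuit repeatedly, and let $b_i$ be the first symbol of the $i^\textrm{th}$ edge. That edge is then $(b_i,\ldots,b_{i+a-1})$.
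\end{proof}

The second is the standard bound obtained from a direct sum of $R$ Hamming-type codes. (See \cite{CHLL97}; the same kind of check is used over $\zq$ in \cite{TV26}.)

\begin{lemma} \label{checksum}
If $m \geq R \geq 1$, then $K_q(m,R) \leq (qR/m)^R q^m$.
\end{lemma}
\begin{proof}
Choose the integer $k \geq 0$ with $Rq^k \leq m < Rq^{k+1}$. Among the $m$ coordinates, mark off $R$ disjoint blocks of size $q^k$, and label the coordinates of each block by the vectors $v \in \zq^k$. The \textit{checksum} of a block with entries $z_v$ is $\sum_v z_v v \in \zq^k$. Adding $1$ to $z_v$ adds $v$ to the checksum, so one change per block suffices to give the $R$ checksums any values we like. Hence, if we sort all words into $q^{kR}$ classes by their checksums, every class is a covering code of radius $R$. The smallest class has at most $q^{m-kR} \leq (qR/m)^R q^m$ words.
\end{proof}

\section{The Main Result} \label{section:mainresult}

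\begin{prop} \label{interlace}
Let $n \geq 2$, $a = \lceil n/2 \rceil$ and $m = \lfloor n/2 \rfloor$. Then, for every $R$,
$$
M(n,R,q) \leq (2q^a+n) \, K_q(m,R).
$$
\end{prop}
\begin{proof}
Take $b_0,b_1,\ldots$ from Lemma \ref{debruijn}, and let $\mathcal{C} \subseteq \zq^m$ be a smallest covering code of radius $R$. For each $c = (c_0,\ldots,c_{m-1}) \in \mathcal{C}$, let $S_c$ consist of the first $2q^a+n$ symbols of
$$
b_0 \, c_0 \, b_1 \, c_1 \, b_2 \, c_2 \cdots,
$$
where subscripts of $c$ are read modulo $m$. We claim that the concatenation of the strings $S_c$, in any order, is an $(n,R,q)$-de Bruijn covering code.

Write a given word $x \in \zq^n$ as $y_0 z_0 y_1 z_1 \cdots$, with $y \in \zq^a$ and $z \in \zq^m$. Choose $0 \leq i < q^a$ so that $y = (b_i,\ldots,b_{i+a-1})$. For every $c$, the $n$ symbols of $S_c$ starting at $b_i$ are $y$ interlaced with $(c_i,\ldots,c_{i+m-1})$. As $c$ ranges over $\mathcal{C}$, the words $(c_i,\ldots,c_{i+m-1})$ form a copy of $\mathcal{C}$ with its coordinates rotated by $i$, which is again a covering code of radius $R$. So one of them is within distance $R$ of $z$, and the corresponding window is within distance $R$ of $x$.
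\end{proof}

To illustrate, take $n=6$, $R=1$ and $q=2$, with the de Bruijn cycle $00010111$ and the code $\mathcal{C} = \{001,110\}$. Then
\begin{align*}
S_{001} &= 00\;00\;01\;10\;\underline{00\;11\;10}\;10\;01\;00\;00, \\
S_{110} &= 01\;01\;00\;11\;\underline{01\;10\;11}\;11\;00\;01\;01.
\end{align*}
The word $y=011$ occurs at $i=4$. The two underlined windows interlace it with the rotated code $\{010,101\}$, so together they cover all eight words $x$ having this $y$.

It only remains to multiply the two bounds.

\begin{maintheorem}
For all integers $q \geq 2$, $R \geq 1$ and $n \geq 2R$, we have $M(n,R,q) \leq 3(3qR)^R q^n/n^R$. In particular, (\ref{ccbound}) holds for every fixed $R \geq 0$ and $q \geq 2$.
\end{maintheorem}
\begin{proof}
With $a$ and $m$ as above, $n \leq 2a \leq q^a$ and $m \geq \max\{R,n/3\}$. By Proposition \ref{interlace} and Lemma \ref{checksum},
$$
M(n,R,q) \leq 3q^a \left( \frac{qR}{m} \right)^{R} q^m \leq 3(3qR)^R \, \frac{q^n}{n^R}.
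$$
Since $\binom{n}{R}(q-1)^R \leq (qn)^R$, the quantity $M(n,R,q) \binom{n}{R}(q-1)^R/q^n$ is at most the constant $3(3q^2R)^R$. It is therefore below $(R+1)\log n$ for all large $n$, which proves (\ref{ccbound}) when $R \geq 1$. When $R=0$, Lemma \ref{debruijn} gives $M(n,0,q) \leq q^n$, and (\ref{ccbound}) again follows.
\end{proof}

\section{Remarks and Further Questions} \label{section:remarks}

The constant in Theorem \ref{mainthm} was chosen for brevity and is larger than that of \cite{TV26}. However, Proposition \ref{interlace} accepts any covering code, and the de Bruijn cycle need not take up half of the positions. These two freedoms give a much better constant for large $R$. Write
$$
\mu_q(R) = \limsup_{n \rightarrow \infty} \frac{K_q(n,R) V_q(n,R)}{q^n}
$$
for the asymptotic density of the best ordinary covering codes.

\begin{cor} \label{density}
For all $q \geq 2$ and $R \geq 1$,
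$$
\limsup_{n \rightarrow \infty} \frac{M(n,R,q) V_q(n,R)}{q^n} \leq e(R+1)\mu_q(R).
$$
\end{cor}
\begin{proof}
Repeat the proof of Proposition \ref{interlace} with $t = R+1$, $a = \lceil n/t \rceil$ and $m = n-a$. This time $S_c$ has length $tq^a+n$, with $b_j$ in position $tj$ and the other positions filled from left to right by repetitions of $c$. For $0 \leq i < q^a$, the window starting at $b_i$ carries $(b_i,\ldots,b_{i+a-1})$ in its positions $0,t,\ldots,(a-1)t$. In its other $m$ positions it carries $c$ rotated by $(t-1)i$. The same argument therefore gives $M(n,R,q) \leq (tq^a+n)K_q(m,R)$, so that
$$
\frac{M(n,R,q)V_q(n,R)}{q^n} \leq (t+o(1)) \cdot \frac{K_q(m,R)V_q(m,R)}{q^m} \cdot \frac{V_q(n,R)}{V_q(m,R)}.
$$
The last factor tends to $(1+1/R)^R < e$.
\end{proof}

Krivelevich, Sudakov and Vu \cite{KSV03} proved that $\mu_q(R) = O(R \log R)$ as $R \rightarrow \infty$ with $q$ fixed. De Bruijn covering codes thus achieve asymptotic density $O(R^2 \log R)$. The corresponding bound in \cite{TV26} is $2q^R(q-1)^R R^{R+1}/R!$, which is exponential in $R$.

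Our construction makes use of only one window in every $t$. Can the remaining windows be put to work, so that the factor $e(R+1)$ in Corollary \ref{density} becomes an absolute constant? More ambitiously, does $M(n,R,q)/K_q(n,R)$ tend to $1$ for all fixed $R$ and $q$?

\end{document}
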